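\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Liouville theorems via log-convexity in time]{A short proof of Mosconi's Liouville theorem via log-convexity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mosconi proved that, on a complete manifold with Ricci curvature bounded from below, nonnegative ancient solutions of the heat equation with sub-exponential growth are stationary. We derive his theorem, in its strongest form, from the Li-Yau inequality, Taylor's formula and the maximum principle. No representation theorem is needed.
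\end{abstract}

\maketitle

\section{Introduction}

A positive harmonic function on $\R^{N}$ is constant, whereas the positive function $e^{x_{N}+t}$ solves the heat equation for all times. A parabolic Liouville theorem for positive solutions must therefore restrict their growth, and the weakest restriction one can hope for is a sub-exponential one. Following \cite{Mo}, by an {\em ancient caloric function} on a manifold $M$ we mean a nonnegative smooth solution of $u_{t}=\Delta u$ on $M\times\,]-\infty, T[$, where $T\le+\infty$. All manifolds are connected and without boundary.

On $\R^{N}$, Hirschman \cite{H52} showed that an ancient caloric function is constant as soon as it is bounded by $e^{o(|x|)}$ at a single time. On complete manifolds with nonnegative Ricci curvature, Souplet and Zhang \cite{SZ} reached the same conclusion by a local gradient estimate, under the space-time bound $e^{o({\rm d}(x,p)+\sqrt{-t})}$. Both results are contained in the following theorem, which is the subject of this note.

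\begin{theorem}[Mosconi \cite{Mo}]\label{mainth}
Let $(M,g)$ be a complete Riemannian manifold with ${\rm Ric}_{M}\ge -K\,g$, $K\ge 0$, and let $p\in M$. Suppose that $u$ is an ancient caloric function and that, for some $t_{0}<T$,
\begin{equation}\label{space}
u(x,t_{0})\le e^{o({\rm d}(x,p))}\qquad\text{as ${\rm d}(x,p)\to+\infty$}.
\end{equation}
\begin{enumerate}
\item If $K=0$, then $u$ is constant.
\item If $K>0$ and, in addition,
\begin{equation}\label{time}
u(p,t)\le e^{o(-t)}\qquad\text{as $t\to-\infty$},
\end{equation}
then $u$ does not depend on $t$, and so is harmonic.
\end{enumerate}
\end{theorem}

The second statement of \cite[Theorem 1.3]{Mo} assumes that $u(x,t)\le e^{o({\rm d}(x,p)-t)}$ as ${\rm d}(x,p)-t\to+\infty$. This implies both \eqref{space} and \eqref{time}: what we have stated is the stronger version in \cite[Remark 2.6]{Mo}.

Let us recall how the theorem was obtained. In \cite{Mo}, Choquet's theorem, the description of minimal solutions going back to \cite{KT,P} and a disintegration of measures are used to write $u$ as a superposition of solutions $e^{\lambda t}w_{\lambda}(x)$. Barriers built from eigenfunctions of the model spaces show that $w_{\lambda}$ grows exponentially when $\lambda>0$. This growth is then transferred to $u$ by a gradient bound for eigenfunctions, Lusin's theorem and Jensen's inequality. Hua and Yang \cite{HY} later followed the same scheme on graphs. It is also noted in \cite{Mo} that the case $K=0$ alone can be deduced by combining the gradient estimates of Li-Yau and Souplet-Zhang.

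The proof given here never decomposes $u$. The Li-Yau inequality implies that a positive ancient solution is log-convex in time, that is, $u\,u_{tt}\ge u_{t}^{2}$. Consequently, for every $\lambda>0$,
\begin{equation}\label{key}
(\Delta-\lambda)(u_{t}-\lambda\,u)=u_{tt}-2\,\lambda\,u_{t}+\lambda^{2}u\ge\frac{(u_{t}-\lambda\,u)^{2}}{u}\ge 0 .
\end{equation}
The elliptic maximum principle, applied at a fixed time, then turns \eqref{space} into $u_{t}\le\lambda\,u$, hence into $u_{t}\le 0$. The opposite inequality comes from log-convexity and \eqref{time}.

The closest earlier argument is that of Lin and Zhang \cite{LZ}. For $K=0$ they iterated the Li-Yau inequality to show that all time derivatives of $u$ are nonnegative, and deduced a representation formula. We borrow their iteration, with $\partial_{t}+c$ in place of $\partial_{t}$ in order to allow $K>0$. The analyticity and log-convexity of functions with nonnegative derivatives on $]-\infty,T[$ belong to Bernstein's classical theory (see \cite[Chapter IV]{W}). Lemma \ref{lemma2} is a standard barrier argument, used for eigenfunctions in \cite[Corollary 2.5]{Mo}. We include the short proofs of all these facts. What appears to be new is the use of \eqref{key} in place of the representation and of the analysis of its components. The argument also carries over to graphs, see Remark \ref{graphs}.

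\section{Proof of the main result}

Throughout, $M$, $K$ and $p$ are as in Theorem \ref{mainth}, $N=\dim M$ and $r={\rm d}(\cdot,p)$. We denote by $\mathcal{C}$ the cone of ancient caloric functions on $M\times\,]-\infty,T[$. The curvature bound enters through two classical results. The first is \cite[Theorem 1.2]{LY}, with zero potential, $\alpha=2$ and $R\to+\infty$; for the second see \cite[Chapter 4]{Li}.

\begin{proposition}[Li-Yau inequality]\label{liyau}
There is $C_{N}>0$, depending only on $N$, such that every positive solution of the heat equation on $M\times\,]s,T[$ satisfies
\[
\frac{|\nabla u|^{2}}{2\,u^{2}}-\frac{u_{t}}{u}\le C_{N}\Big(K+\frac{1}{t-s}\Big).
\]
\end{proposition}

\begin{proposition}[Laplacian comparison]\label{lapl}
Weakly on $M\setminus\{p\}$,
\[
\Delta r\le\frac{N-1}{r}+\sqrt{(N-1)\,K}.
\]
\end{proposition}

Set $c=C_{N}K$. Letting $s\to-\infty$ in Proposition \ref{liyau} gives
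\begin{equation}\label{ly}
u_{t}+c\,u\ge\frac{|\nabla u|^{2}}{2\,u}\qquad\text{for every positive $u\in\mathcal{C}$}.
\end{equation}

\begin{lemma}\label{lemma1}
If $u\in\mathcal{C}$ is positive and $x\in M$, then $t\mapsto u(x,t)$ is real analytic and log-convex on $]-\infty,T[$.
\end{lemma}

\begin{proof}
For any $w\in\mathcal{C}$, the function $w_{t}+c\,w$ solves the heat equation. It is nonnegative, as we see by applying \eqref{ly} to $w+\eps$ and letting $\eps\downarrow 0$. Thus $\partial_{t}+c$ maps $\mathcal{C}$ into itself, and $f(t)=e^{ct}u(x,t)$ satisfies
\[
f^{(k)}(t)=e^{ct}\,(\partial_{t}+c)^{k}u(x,t)\ge 0\qquad\text{for all $k\ge 0$}.
\]
It suffices to prove both assertions for $f$. Fix $s<T$ and consider, for $s<t<T$, the Taylor remainder
\[
R_{n}(t)=f(t)-\sum_{k=0}^{n}\frac{f^{(k)}(s)}{k!}(t-s)^{k}
=\frac{(t-s)^{n+1}}{n!}\int_{0}^{1}(1-\theta)^{n}f^{(n+1)}\big(s+\theta(t-s)\big)\,d\theta .
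\]
We have $0\le R_{n}\le f$, and the last integral is nondecreasing in $t$. Hence, for $t<\tau<T$,
\[
0\le R_{n}(t)\le\Big(\frac{t-s}{\tau-s}\Big)^{n+1}f(\tau)\to 0\qquad\text{as $n\to+\infty$}.
\]
So $f(t)=\sum_{k}a_{k}h^{k}$ on $]s,T[$, with $h=t-s$ and $a_{k}\ge 0$. Since $s$ is arbitrary, $f$ is analytic. Moreover, by the Cauchy-Schwarz inequality,
\[
h^{2}f'(t)^{2}=\Big(\sum_{k}k\,a_{k}h^{k}\Big)^{2}\le\sum_{k}a_{k}h^{k}\,\sum_{k}k^{2}a_{k}h^{k}=f(t)\,\big(h^{2}f''(t)+h\,f'(t)\big).
\]
Dividing by $h^{2}$ and letting $s\to-\infty$ with $t$ fixed, we obtain $(f')^{2}\le f\,f''$.
\end{proof}

\begin{lemma}\label{lemma2}
Let $\lambda>0$ and let $v\in C^{2}(M)$ satisfy $\Delta v\ge\lambda\,v$. If $v\le e^{o(r)}$ as $r\to+\infty$, then $v\le 0$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $\varphi=\cosh(\eps r)$ is locally Lipschitz, and is smooth near $p$. By Proposition \ref{lapl} and the inequality $\tanh y\le\min\{y,1\}$ for $y\ge0$,
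\[
\Delta\varphi\le\big(N\eps^{2}+\eps\sqrt{(N-1)\,K}\big)\,\varphi\le\lambda\,\varphi
\]
weakly on $M$, once $\eps$ is fixed small enough. For $\delta>0$, the growth assumption shows that $w=(v-\delta\varphi)_{+}$ has compact support. Testing $\Delta(v-\delta\varphi)\ge\lambda\,(v-\delta\varphi)$ with $w$ yields
\[
\int_{M}\big(|\nabla w|^{2}+\lambda\,w^{2}\big)\le 0 .
\]
Therefore $v\le\delta\varphi$, and we let $\delta\downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Adding a constant to $u$ affects neither the growth conditions nor the conclusions, so we assume $u\ge 1$. Fix $t<t_{0}$ and $\lambda>0$, and set
\[
v=u_{t}(\cdot,t)-\lambda\,u(\cdot,t).
\]
Lemma \ref{lemma1} gives $u\,u_{tt}\ge u_{t}^{2}$, so $\Delta v\ge\lambda\,v$ by \eqref{key}. Since $u$ is positive and convex in time, \eqref{space} implies
\[
v\le u_{t}(\cdot,t)\le\frac{u(\cdot,t_{0})}{t_{0}-t}\le e^{o(r)}.
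\]
Thus $v\le 0$ by Lemma \ref{lemma2}. Letting $\lambda\downarrow 0$, we find that
\begin{equation}\label{sign}
u_{t}\le 0\qquad\text{on $M\times\,]-\infty,t_{0}[$}.
\end{equation}

\smallskip
{\em Case $K=0$}. Here $c=0$, so \eqref{ly} and \eqref{sign} force $u_{t}=0$ and $\nabla u=0$ for $t<t_{0}$. Hence $u$ is constant for $t<t_{0}$, and by analyticity in time for all $t<T$.

\smallskip
{\em Case $K>0$}. If the convex function $\log u(p,\cdot)$ had a negative derivative somewhere, it would grow at least linearly as $t\to-\infty$, against \eqref{time}. Therefore $u_{t}(p,\cdot)\ge 0$. By \eqref{sign}, $-u_{t}$ is then a nonnegative solution of the heat equation on $M\times\,]-\infty,t_{0}[$ which vanishes at $(p,t)$ for every $t<t_{0}$. By the strong minimum principle it vanishes on all of $M\times\,]-\infty,t_{0}[$, and by analyticity in time $u_{t}=0$ for all $t<T$.
\end{proof}

\begin{remark}\label{graphs}
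Consider a connected, locally finite graph with positive weights and Laplacian
\[
\Delta f(x)=\frac{1}{m_{x}}\sum_{y\sim x}\omega_{xy}\big(f(y)-f(x)\big),\qquad\text{where}\quad D:=\sup_{x}\frac{1}{m_{x}}\sum_{y\sim x}\omega_{xy}<+\infty .
\]
Every nonnegative solution trivially satisfies $u_{t}+D\,u\ge 0$, so Lemma \ref{lemma1} holds with $c=D$. Lemma \ref{lemma2} holds too: take $\varphi=e^{\eps r}$, for which $\Delta\varphi\le D\,(e^{\eps}-1)\,\varphi$, and note that for small $\eps$ the function $v-\delta\varphi$ cannot have a positive maximum. Finally, a nonnegative solution vanishing at a vertex for all $t<t_{0}$ does the same at its neighbours. The proof above thus shows that \eqref{space} and \eqref{time} force an ancient caloric function to be stationary. For graphs of bounded geometry this recovers \cite[Theorem 1.3\,(2)]{HY}.
\end{remark}

\end{document}
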